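\documentclass[aip,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\bar{\mathcal{G}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Vr}{V_{\rm r}}
\allowdisplaybreaks

\begin{document}
\title{Mechanical stresses in Coulomb fluids beyond one loop. All-order expansion and the two-loop stress tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the local stress tensor of an inhomogeneous Coulomb fluid beyond the one-loop approximation. We consider charged hard spheres of arbitrary valencies, confined to a bounded region of any shape among dielectric or conducting bodies, at small coupling parameter $g$. We prove that the exact stress tensor has a pointwise asymptotic expansion to all loop orders. Each order is a finite sum of convergent integrals and satisfies the mechanical equilibrium condition exactly. We also obtain a resummed activity expansion that converges to the exact tensor at a geometric rate independent of $g$. We then calculate the two-loop tensor explicitly from the Poisson--Boltzmann solution and its Green's function. The remaining error is $O(g^2\ln^2g)$, the mean-field stress being of order $1/g$. It follows that the one-loop tensor of Brandyshev and Budkov, after renormalization, is the true first correction to mean-field theory. The first term missed by it, and by its variational extension, is of order $g\ln g$ and is found in closed form.
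\end{abstract}

\maketitle

\section{Introduction}
An electrolyte that fills a pore or surrounds a colloidal particle transmits forces to the neighbouring bodies. Disjoining pressures, shear loads on pore walls and forces between particles all follow from one local quantity, the stress tensor. Its mean-field form neglects electrostatic correlations, so it is important to know both the correlation corrections and their accuracy.

A field theory of these stresses has been developed in recent years. Budkov and Kolesnikov~\cite{BK} obtained the mean-field tensor from Noether's theorem. Brandyshev and Budkov~\cite{BB} extended this theorem to a fluctuating potential and derived the one-loop {\sl correlation stress tensor}. The same authors then constructed a self-consistent version within Gaussian variational theory~\cite{BBvar}. These methods are reviewed in ref.~\cite{review}, and the correlation stress is still treated at the Gaussian level in current applications~\cite{zw}.

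Several earlier works went beyond this level for other quantities. Mayer, Meeron and Abe~\cite{MMA} resummed the cluster expansion of a homogeneous Coulomb fluid, and Abe obtained the logarithmic term of its free energy. Netz and Orland~\cite{NO} formulated the loop expansion around the Poisson--Boltzmann (PB) solution. Aqua and Cornu~\cite{AC} expanded the density profiles near a dielectric wall, and Dean and Horgan~\cite{DH} calculated the two-loop disjoining pressure of an uncharged film. On the rigorous side, Brydges and Federbush~\cite{BF} proved Debye screening, and Kennedy~\cite{Ken} justified PB theory for charge-symmetric systems. Recently, the one-loop determinant was established for the partition function of repulsive gases~\cite{DGR}.

These works do not give the local stress tensor beyond the Gaussian level. Moreover, the Gaussian expressions contain infinite terms and come without an error estimate. It has therefore remained unclear how they are related to the stress of an actual system of ions.

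The present paper settles both questions for a confined dilute fluid of charged hard spheres. Section~\ref{s:all} gives a convergent representation of the exact stress, eq.~(\ref{conv}), and a loop expansion that is valid to all orders and conserved at each order, eq.~(\ref{allorders}). Section~\ref{s:two} gives the explicit two-loop tensor with an error bound, eqs.~(\ref{main})--(\ref{sigma2}). Several tools are borrowed. The combination of the sine-Gordon and Mayer representations comes from refs.~\cite{BF,Ken}, the ordering of graphs by loops from refs.~\cite{MMA,LSB}, and the use of a zero-free strip to continue a truncated series from Barvinok's interpolation method~\cite{Bar}.

\section{Grand partition function}
We measure lengths in a unit $l_0$ comparable to the screening length, potentials in $k_BT/e$, and stresses in $k_BT/l_0^3$. The coupling parameter is $g=4\pi l_B/l_0$, where $l_B$ is the Bjerrum length, and we write $L=\ln(1/g)$. Ions of finitely many kinds $\alpha$ have valencies $q_\alpha$ of either sign. Their centres lie in a compact set $\Lambda\subset\mathbb R^3$ and cannot come closer than $d_{\alpha\beta}=ga_{\alpha\beta}$, with fixed $a_{\alpha\beta}=a_{\beta\alpha}>0$. Thus, the diameters are comparable to $l_B$.

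Dielectric or conducting bodies may be placed at a fixed positive distance from $\Lambda$. The electrostatic Green's function is $V=V_0+\Vr$, where $V_0=1/4\pi r$ and $r=|x-x'|$. The kernel $V$ is symmetric and positive semidefinite. The reaction field $\Vr$ is smooth and harmonic in each argument in a neighbourhood of $\Lambda$.

We abbreviate $X=(\alpha,x)$, $X'=(\beta,x')$ and $\int dX=\sum_\alpha\int_\Lambda dx$. The activities are $\tilde z/g$, where
\begin{equation}
\tilde z=z\,e^{-gq_\alpha^2\Vr(x,x)/2},\qquad z(X)=e^{-u_\alpha(x)-q_\alpha\psi_e(x)} .
\end{equation}
Here $\psi_e$ is the potential of the fixed charges, and $u_\alpha$ contains the chemical potential and any non-electrostatic potential. We assume that $\psi_e$ and $e^{-u_\alpha}$ are bounded on $\Lambda$ and independent of $g$; the latter may vanish or jump. The stress is evaluated in an open set $\mathcal O\subset\Lambda$ where $e^{-u_\alpha}$ is Lipschitz and $\psi_e$ is harmonic. All bounds on the stress are uniform on compact subsets of $\mathcal O$. Constants $C$ may depend on the data above, but not on $g$, which is assumed small.

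We use the following short-hand notations. Juxtaposed kernels are composed as operators, and a function between them acts by multiplication. Further, $K_X=K(X,\cdot)$, the pointwise square of $K$ is $K^{\circ2}$, and $\|\cdot\|$ is the $L^2$ norm. With $v=q_\alpha q_\beta V$ and $\theta=1_{r\ge d_{\alpha\beta}}$, the Mayer function $f=\theta e^{-gv}-1$ obeys
\begin{equation}\label{fb}
|f|\le\frac{Cg}{r+g},\qquad |f+gv|\le\frac{Cg^2}{r(r+g)},\qquad
\Big|f+gv-\frac{g^2}{2}v^{\circ2}\Big|\le\frac{Cg^3}{r^2(r+g)} .
\end{equation}
In particular, $\|f_X\|\le Cg$. The grand partition function is $\Xi[\tilde z]$, where
\begin{equation}
\Xi[\zeta]=\sum_{k\ge0}\frac{1}{k!\,g^k}\int\prod_{j=1}^k\zeta(X_j)\,dX_j\prod_{i<j}\big(1+f(X_i,X_j)\big).
\end{equation}
The concentrations and pair densities are given by the insertion formulas~\cite{Wid}
\begin{equation}\label{ins}
c=\frac{\tilde z\,y_1}{g},\qquad c^{(2)}=\frac{\tilde z(X)\tilde z(X')}{g^2}(1+f)\,y_2,\qquad
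y_s(X_1,\dots,X_s)=\frac{\Xi\big[\tilde z\prod_{i=1}^s(1+f_{X_i})\big]}{\Xi[\tilde z]} .
\end{equation}
We put $n=gc$ and define the pair correlation function by $1+h=(1+f)y_2(X,X')/[y_1(X)y_1(X')]$.

For any bounded $n\ge0$, let $\varrho_k=\sum_\alpha q_\alpha^kn_\alpha$. Thus, $\varrho_2$ is the local squared inverse screening length. Since $\sqrt n\,v\sqrt n\ge0$, the operator
\begin{equation}
R=(1+vn)^{-1}=1-v\sqrt n\,(1+\sqrt n\,v\sqrt n)^{-1}\sqrt n
\end{equation}
is bounded on $L^2$ and $L^\infty$. The screened Green's function, $G=V-V\varrho_2G$, satisfies
\begin{equation}
\cG\equiv q_\alpha q_\beta G=Rv,\qquad R=1-\cG n,\qquad \bG\equiv\cG-v=-vn\cG=-\cG nv .
\end{equation}
The kernel $\bG$ is bounded. By the resolvent identity, it is a Lipschitz function of $n$ in the supremum norm. We denote by $n_0$ the bounded solution of the PB equation $n_0=ze^{-vn_0}$, and by $\psi=\psi_e+V\varrho_1[n_0]$ its potential. Existence and uniqueness are standard consequences of convexity and the maximum principle.

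Everything below rests on the following property, which is proved in Appendix~\ref{a:zero}.

{\bf Analyticity.} {\sl For each bounded $z\ge0$ there are $g_0,\delta_0,C>0$ such that, for $g\le g_0$, the function $\Xi[\zeta]$ has no zeros in the complex ball $\|\zeta-z\|<\delta_0$. In this ball, $W=g\ln\Xi$ is analytic and $|W|\le C$.}

By Cauchy's inequalities, each derivative of $W$ is then a multilinear form on $L^2$, bounded uniformly in $g$ on a smaller ball. This is useful because inserting an ion changes the activity by only $O(g)$ in $L^2$, although the change is not small pointwise.

\section{Stress tensor. Noether's theorem}\label{s:noether}
The exact stress consists of the kinetic term, the hard-core virial~\cite{IK}, and the averaged Maxwell tensor~\cite{Jan}. From the latter we omit the bare self-stress of each ion, which exerts no force. Introducing
\begin{gather}
\cM_{ij}[K](x)=\tfrac12\big(\partial_i\partial_j'+\partial_j\partial_i'-\delta_{ij}\partial_k\partial_k'\big)K(x,x')\big|_{x'=x},\\
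\cJ_{ij}[K]=\cM_{ij}[V\hat KV],\qquad \hat K(x,x')=\sum_{\alpha\beta}q_\alpha q_\beta\, n(X)K(X,X')n(X'),
\end{gather}
where derivatives are taken under the integral signs, we have
\begin{equation}\label{exact}
\sigma_{ij}=g^{-1}\sigma^{(0)}_{ij}[n]+\cM_{ij}[V\varrho_2V-V_0\varrho_2V_0]+g^{-1}\cJ_{ij}[h]+\sigma^{hc}_{ij}.
\end{equation}
Here, with the mean potential $\varphi=\psi_e+V\varrho_1$ and a unit vector $\omega$,
\begin{gather}
\sigma^{(0)}_{ij}[n]=-\varrho_0\delta_{ij}+\partial_i\varphi\,\partial_j\varphi-\tfrac12\delta_{ij}(\nabla\varphi)^2,\label{sigma0}\\
\sigma^{hc}_{ij}=-\frac12\sum_{\alpha\beta}d_{\alpha\beta}^3\oint d\omega\,\omega_i\omega_j\int_0^1d\lambda\;
c^{(2)}_{\alpha\beta}\big(x-\lambda d_{\alpha\beta}\omega,\;x+(1-\lambda)d_{\alpha\beta}\omega\big).
\end{gather}
All integrals converge absolutely. Indeed, $|\nabla V|\le C/r^2$, so that
\begin{equation}\label{Jb}
|K|\le K^*(r)\quad\Longrightarrow\quad|\cJ_{ij}[K]|\le C\int_{r\le{\rm diam}\,\Lambda}\frac{K^*(r)}{r}\,d^3r .
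\end{equation}
The terms quadratic in $\varrho_1$ cancel between $\sigma^{(0)}$ and $\cJ[h]$. Hence, $\sigma$ is the sum of the divergenceless Maxwell tensor of $\psi_e$ and a linear functional of $(y_1,y_2)$. The norm of this functional on bounded functions is $O(1/g)$.

Shifting the position of the inserted ion in eq.~(\ref{ins}), we get
\begin{equation}\label{ward}
\partial_iy_1(X)=\frac1g\int\partial_if(X,X')\,\tilde z(X')\,y_2(X,X')\,dX' ,
\end{equation}
where derivatives are understood as distributions. In terms of the densities, this reads
\begin{equation}\label{ybg}
\partial_ic_\alpha=-c_\alpha\partial_i\Big(u_\alpha+q_\alpha\psi_e+\frac g2q_\alpha^2\Vr(x,x)\Big)-g\int c^{(2)}\partial_iv\,dX'
+\sum_\beta d_{\alpha\beta}^2\oint\omega_i\,c^{(2)}_{\alpha\beta}(x,x-d_{\alpha\beta}\omega)\,d\omega .
\end{equation}
Let us sum this over $\alpha$. The last term equals $\partial_j\sigma^{hc}_{ij}$, because $d_{\alpha\beta}\,\omega\cdot\nabla$ acts on the integrand of $\sigma^{hc}$ as $-\partial_\lambda$. The electrostatic terms equal the divergence of the Maxwell part, because $\partial_j\cM_{ij}[\phi_1\otimes\phi_2]=\frac12(\partial_i\phi_1\Delta\phi_2+\partial_i\phi_2\Delta\phi_1)$. We arrive at the mechanical equilibrium condition
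\begin{equation}\label{noether}
\partial_j\sigma_{ij}=\sum_\alpha c_\alpha\partial_iu_\alpha ,
\end{equation}
which is the Noether identity of ref.~\cite{BB} for the present model. Note that the derivation uses nothing about $(y_1,y_2)$ except the linear relation~(\ref{ward}) and the symmetry of $y_2$.

\section{Stress tensor. All loop orders}\label{s:all}
Let us replace $\tilde z$ by $t\tilde z$. We apply the analyticity property at each activity $t_0z$, $0\le t_0\le1$, and use compactness. This gives a rectangle
\[
\mathcal U=\{-\delta\le{\rm Re}\,t\le1+\delta,\ |{\rm Im}\,t|\le2\delta\},
\]
independent of $g$, on which $y_1(t)$ and $y_2(t)$ are analytic and uniformly bounded. Indeed, $g\ln y_s$ is the difference of the values of $W$ at two points a distance $O(g)$ apart.

The map $T(\xi)=-\delta\ln(1-\xi)$ sends the disc $|\xi|\le\xi_1=1-e^{-1-1/\delta}$ into $\mathcal U$, and $T(\xi_0)=1$ at $\xi_0=1-e^{-1/\delta}$. Let $E(t)=\sum_kE_kt^k$ extend analytically to $\mathcal U$. Truncating the Taylor series of $E(T(\xi))$ at order $M$, we get
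\begin{equation}\label{sum}
\Big|E(1)-\sum_{k=0}^M\lambda_{Mk}E_k\Big|\le\frac{\vartheta^{M+1}}{1-\vartheta}\sup_{\mathcal U}|E|,\qquad\vartheta=\frac{\xi_0}{\xi_1}<1 .
\end{equation}
Here $\lambda_{Mk}$ is the Taylor polynomial of degree $M$ of $T^k$, evaluated at $\xi_0$. The coefficients of $T$ are nonnegative, so $0\le\lambda_{Mk}\le1$. Let $\sigma_k$ be the coefficient of $t^k$ in the stress, which involves only $k$ ions. Then
\begin{equation}\label{conv}
\Big|\sigma-\sum_{k=0}^M\lambda_{Mk}\,\sigma_k\Big|\le\frac Cg\,\vartheta^M\qquad\text{for all }M\text{ and all small }g .
\end{equation}
Thus, the exact stress is the limit of a geometrically convergent sequence. Clusters of $O(L)$ ions determine it to any given power of $g$, although the system contains about $1/g$ ions.

Now, let us sort the terms by loops. The coefficient of $t^k$ in $y_s$ is~\cite{HM}
\begin{equation}\label{mayer}
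\frac{1}{k!\,g^k}\int\Phi_k\prod_{j=1}^k\tilde z(X_j')\,dX_j' .
\end{equation}
Here $\Phi_k$ is the sum of the products of $f$-bonds over simple graphs with $s$ roots and $k$ field points. There is no bond between the roots, and each field point is connected to some root. We say that a graph has $\ell$ loops if it has $k+\ell$ bonds, and denote the corresponding part of $y_s$ by $y_s^{[\ell]}$.

Each $y_s^{[\ell]}$ can be summed in finite form. Summing the trees attached to the vertices replaces the weight of a field point by $n_*/g$ and gives each root a factor $e^{fn_*/g}$, where
\begin{equation}\label{tree}
n_*=t\tilde z\,e^{fn_*/g}.
\end{equation}
Summing the chains of field points of degree two gives the lines
\begin{equation}
K_j=f\,(n_*f/g)^j\,(1-n_*f/g)^{-1},\qquad j=1,2,
\end{equation}
where $j$ is the least number of intermediate points allowed. The reduced graphs have lines $f$, $K_1$, $K_2$ and field points of degree at least three. They have at most $2\ell$ field points, so there are finitely many of them.

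By eq.~(\ref{fb}), $f/g=-v+O(g)$ as an operator on $L^2$ and $L^\infty$. For $t$ near $[0,1]$, eq.~(\ref{tree}) is therefore a small perturbation of a PB equation, whose linearization is invertible. By the implicit function theorem, $n_*$ and $(1-n_*f/g)^{-1}$ are analytic and bounded on $\mathcal U$, after one reduction of $\delta$ that does not depend on $\ell$. It follows that $|K_j|\le Cg$. In a reduced graph, choose a spanning forest with one root in each tree. Its lines are at most $Cg/r$ and compensate the weights $1/g$, while all other lines are bounded. Hence, $y_s^{[\ell]}$ is analytic on $\mathcal U$ and bounded there uniformly in $g$.

We define $\sigma^{[\ell]}$ by inserting $(y_1^{[\ell]},y_2^{[\ell]})$ at $t=1$ into the linear functional of Sec.~\ref{s:noether}, and assign the Maxwell tensor of $\psi_e$ to $\ell=0$. Differentiating a bond at the root of a graph turns its other end into a second root. This removes one bond and one field point, and so preserves $\ell$. Thus, eq.~(\ref{ward}), with $t\tilde z$ in place of $\tilde z$, holds for each $\ell$ as an identity of power series in $t$. By analyticity it holds at $t=1$. Consequently,
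\begin{equation}\label{noetherl}
\partial_j\sigma^{[\ell]}_{ij}=\sum_\alpha c^{[\ell]}_\alpha\partial_iu_\alpha,\qquad c^{[\ell]}=\tilde z\,y_1^{[\ell]}/g .
\end{equation}

It remains to estimate $E=y_s-\sum_{j\le\ell}y_s^{[j]}$. Only non-overlapping roots are needed. Fix $N$, and take $M$ proportional to $L$ with $\vartheta^M\le g^{N+1}$. By eq.~(\ref{sum}), it suffices to bound $E_k$ for $1\le k\le M$.

We use the tree-graph inequality~\cite{PY}. If $U_{ij}\in\mathbb R\cup\{+\infty\}$ satisfy $\sum_{i<j\in I}U_{ij}\ge-B|I|$ for all $I\subset\{1,\dots,k\}$, then
\begin{equation}\label{PY}
\Big|\sum_{\rm connected\ graphs}\ \prod_{ij}(e^{-U_{ij}}-1)\Big|\le e^{Bk}\sum_{\rm trees}\ \prod_{ij}(1-e^{-|U_{ij}|}).
\end{equation}
For our interaction, $B$ is independent of $g$, by Onsager's argument~\cite{Ons}. Spread each charge over a sphere of diameter $g\min a_{\alpha\beta}$. The mutual energies of non-overlapping ions do not change, the total energy is nonnegative, and each self-energy is $O(1)$. Treating the roots as a single vertex, we obtain
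\begin{equation}\label{forest}
|\Phi_k|\le C^k\mathcal F,\qquad\mathcal F=\sum_{\rm rooted\ forests}\ \prod_{\rm bonds}\frac gr .
\end{equation}
The number of forests is $s(k+s)^{k-1}\le C^kk!$. In the following estimates, $C$ is independent of $N$, of $\ell$ and of an auxiliary integer $p$, whereas $C'$ may depend on them.

Order the points, with the roots first. Call a field point {\sl crowded} if it is closer than $\sqrt g$ to an earlier point. Let $\Phi_k^{>}$ be the part of $\Phi_k$ with more than $\ell$ loops.

Suppose first that fewer than $p$ points are crowded. A ball of radius $\sqrt g$ contains at most 27 uncrowded field points. Hence, at most $m_p=p(p+29)$ bonds are shorter than $\sqrt g$. These bonds are bounded, and all others are at most $C\sqrt g$. Each graph in $\Phi_k^>$ is a forest with more than $\ell$ extra bonds. Since $k^2\sqrt g\to0$, we get, for $\ell>m_p$,
\[
|\Phi_k^>|\le C'C^k(k^2\sqrt g)^{\ell-m_p}\mathcal F .
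\]

Suppose now that at least $p$ points are crowded. The graphs with at most $\ell$ loops sum to at most $C'C^kk^{2\ell}\mathcal F$ in absolute value. By eq.~(\ref{forest}), the same bound holds for $\Phi_k^>$. Such configurations occupy a volume of at most $C'C^k(k^2g^{3/2})^p$. Since $1/r$ is square integrable on $\Lambda$, the Cauchy--Schwarz inequality bounds the integral of $\mathcal F$ over them by $C'k!\,(Cg)^kk^pg^{3p/4}$.

Substituting both estimates into eq.~(\ref{mayer}), we find
\begin{equation}
|E_k|\le C'L^{C'}C^M\big(g^{(\ell-m_p)/2}+g^{3p/4}\big).
\end{equation}
The factor $C^M$ is bounded by a power of $1/g$ that does not depend on $p$ or $\ell$. Choosing first $p$ and then $\ell$ large, we obtain $E(1)=O(g^{N+1})$. This proves the first main result of the paper.

{\sl For every $N$ there is $\ell_N$ such that, for each $\ell\ge\ell_N$, pointwise in $\mathcal O$,}
\begin{equation}\label{allorders}
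\sigma_{ij}=\sum_{m=0}^{\ell}\sigma^{[m]}_{ij}+O(g^N).
\end{equation}
{\sl Each $\sigma^{[m]}$ is a finite sum of convergent integrals and satisfies the equilibrium condition~(\ref{noetherl}) exactly.}

\section{Stress tensor. Two-loop approximation}\label{s:two}
The tensors $\sigma^{[\ell]}$ still depend on $g$ through the Mayer function. We now extract the explicit terms through order $g$. For a given density $n$, let
\begin{equation}
\Sigma=\cG^{\circ2},\qquad F=\theta e^{-g\cG}-1,\qquad\cS=F+g\cG-\tfrac12g^2\Sigma,\qquad\Gamma=R\Sigma R^{T}-\Sigma .
\end{equation}
Since $\bG$ is bounded, eq.~(\ref{fb}) also holds with $(F,\cG)$ in place of $(f,v)$. We show in Appendix~\ref{a:corr} that the exact $n$ is bounded and that
\begin{gather}
h=F+\tfrac12g^2\Gamma+O(g^3L/r),\label{pair}\\
n=z\exp\big(-vn+g\mu_1[n]+g^2\mu_2[n]+O(g^3L)\big),\label{dens}\\
\mu_1=-\tfrac12q_\alpha^2(G-V_0)(x,x),\qquad\mu_2=g^{-3}\!\int\cS_X\,n\,dX'+\tfrac14(\cG n\Sigma n\cG)(X,X).
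\end{gather}
These are inhomogeneous forms of the Meeron--Abe expressions~\cite{MMA}. Note that $\mu_2=O(L)$.

Let us solve eq.~(\ref{dens}). Writing $n=n_0e^\nu$, we have $(1+v\tilde n)\nu=O(g)$, where $\tilde n=n_0(e^\nu-1)/\nu$ is bounded and nonnegative. Hence, $\nu=O(g)$. The resolvent identity gives $\mu_1[n]=\mu_1[n_0]+\frac12\Sigma n_0\nu+O(g^2)$. Since $\partial\cS/\partial\cG=-g(F+g\cG)=O(g^3/r^2)$, we also have $\mu_2[n]=\mu_2[n_0]+O(gL)$. Two iterations now yield $n=n^\star+O(g^3L)$, where
\begin{equation}\label{nstar}
n^\star=n_0e^{g\nu_1+g^2\nu_2},\qquad\nu_1=R\mu_1,\qquad\nu_2=R\big(\mu_2+\tfrac12\Sigma n_0\nu_1-\tfrac12vn_0\nu_1^2\big),
\end{equation}
and all quantities on the right are evaluated at $n_0$.

Next, we substitute eq.~(\ref{pair}) into eq.~(\ref{exact}). By eq.~(\ref{Jb}), the remainder contributes $O(g^2L)$. The part $-g\cG$ of $F$ combines with the second term of eq.~(\ref{exact}). Using $G=V-V\varrho_2V+V\varrho_2G\varrho_2V$, we obtain the one-loop tensor
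\begin{equation}\label{sigma1}
\sigma^{(1)}_{ij}[n]=-\cM_{ij}\big[G-V+V_0\varrho_2V_0\big].
\end{equation}
Both $\sigma^{(0)}$ and $\sigma^{(1)}$ are Lipschitz in $n$ in the supremum norm. Replacing $n$ by $n^\star$ in them thus changes $\sigma$ by $O(g^2L)$. The remaining terms are
\begin{equation}\label{rest}
g^{-1}\cJ\big[F+g\cG+\tfrac12g^2\Gamma\big]+\sigma^{hc}.
\end{equation}
By eqs.~(\ref{fb}) and (\ref{Jb}), we may replace $n$ by $n_0$ in them at the same cost. From now on, $G$ and $\varrho_k$ refer to $n_0$, which is locally Lipschitz in $\mathcal O$.

Let $G^2_\varepsilon=G^{\circ2}1_{r>\varepsilon}$ and $\Sigma_\varepsilon=\Sigma\,1_{r>\varepsilon}$. Replacing $\Sigma$ by $\Sigma_g$ in $\Gamma$ changes it by $O(g/r)$, which changes the stress by $O(g^2)$. Since $V-V\varrho_2G=G$, the first term of eq.~(\ref{rest}) becomes
\begin{equation}\label{split}
\frac g2\,\cM\big[G\varrho_3G^2_g\varrho_3G\big]+g^{-1}\cJ[K],\qquad K=F+g\cG-\tfrac12g^2\Sigma_g .
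\end{equation}

To evaluate the short-distance parts, we need a localization formula. Let $\mathbf e(x_1)$ be either $n_{0\alpha}(x_1)\nabla_xV(x,x_1)$ or $\varrho_3(x_1)\nabla_xG(x,x_1)$, extended by zero outside $\Lambda$. Let $e_0$ be $n_{0\alpha}(x)$ or $\varrho_3(x)$, respectively. Then $\mathbf e$ differs from $e_0\nabla V_0(x-x_1)$ by at most $C\min(|x-x_1|^{-1},|x-x_1|^{-2})$. Furthermore,
\[
\int\partial_iV_0(x_1)\,\partial_jV_0(x_1+r\omega)\,dx_1=\frac{\delta_{ij}-\omega_i\omega_j}{8\pi r},
\]
whose angular average is $\delta_{ij}V_0/3$. Therefore, for two such fields and a radial kernel $k$ supported in $r\le{\rm diam}\,\Lambda$,
\begin{equation}\label{loc}
\iint\big(e_ie_j'-\tfrac12\delta_{ij}\,\mathbf e\cdot\mathbf e'\big)\,k\;dx_1dx_2=-\frac{\delta_{ij}}{6}\,e_0e_0'\int V_0k\,d^3r+O\Big(\int|k|\,(1+|\ln r|)\,d^3r\Big),
\end{equation}
where $\mathbf e'$ is evaluated at $x_2$ and $r=|x_1-x_2|$.

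We first apply this to $G^{\circ2}=V_0^2+O(1/r)$ on a shell $\varepsilon'<r<\varepsilon$. The shell contributes $-\delta_{ij}\varrho_3^2\ln(\varepsilon/\varepsilon')/96\pi^2+O(\varepsilon|\ln\varepsilon|)$. Hence, the limit
\begin{equation}\label{Theta}
\Theta_{ij}=\lim_{\varepsilon\to0}\Big(\cM_{ij}\big[G\varrho_3G^2_\varepsilon\varrho_3G\big]-\frac{\varrho_3^2}{96\pi^2}\,\delta_{ij}\ln\varepsilon\Big)
\end{equation}
exists and is approached with error $O(\varepsilon|\ln\varepsilon|)$. This determines the first term of eq.~(\ref{split}).

In the second term, $|\partial K/\partial\cG|\le Cg^3/(r+g)^2$. We may thus replace $G$ by $V_0$, with an error $O(g^2L)$ in the stress. Then $K=k(r/g)$, where, with $a=a_{\alpha\beta}$ and $b=q_\alpha q_\beta/4\pi$,
\[
k(t)=1_{t\ge a}\,e^{-b/t}-1+\frac bt-\frac{b^2}{2t^2}\,1_{t>1},\qquad|k(t)|\le\frac{C}{t(1+t)^2}.
\]
We apply eq.~(\ref{loc}), whose remainder contributes $O(g^2L^2)$. For $\sigma^{hc}$ we use the contact value $1+h=e^{-b/a}+O(g)$, which follows from $\gamma=O(g)$ in Appendix~\ref{a:corr}. The result is
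\begin{equation}
g^{-1}\cJ_{ij}[K]+\sigma^{hc}_{ij}=-\frac{2\pi g}{3}\,\delta_{ij}\sum_{\alpha\beta}n_{0\alpha}n_{0\beta}\Big(a^3e^{-b/a}+b\int_0^\infty t\,k(t)\,dt\Big)+O(g^2L^2).
\end{equation}
Termwise integration gives
\[
\int_0^\infty tk\,dt=ab-\frac{a^2}{2}-\frac{b^2}{2}\ln a+\sum_{j\ge3}\frac{(-b)^ja^{2-j}}{j!\,(j-2)},
\]
so that the bracket equals $-3a^3\Psi(-b/a)-\frac12b^3(\ln a+\frac13)$, where
\begin{equation}
\Psi(\xi)=\sum_{j\ge0,\ j\ne3}\frac{\xi^j}{j!\,(j-3)} .
\end{equation}
Collecting the terms, we arrive at the second main result of the paper.

{\sl Pointwise in $\mathcal O$, the exact stress tensor is}
\begin{equation}\label{main}
\sigma_{ij}=g^{-1}\sigma^{(0)}_{ij}[n^\star]+\sigma^{(1)}_{ij}[n^\star]+g\,\sigma^{(2)}_{ij}+O(g^2\ln^2g),
\end{equation}
{\sl where $\sigma^{(0)}$, $\sigma^{(1)}$ and $n^\star$ are given by eqs.~(\ref{sigma0}), (\ref{sigma1}) and (\ref{nstar}), and}
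\begin{equation}\label{sigma2}
\sigma^{(2)}_{ij}=\frac12\Theta_{ij}+\delta_{ij}\sum_{\alpha\beta}n_{0\alpha}n_{0\beta}\left[\frac{q_\alpha^3q_\beta^3}{192\pi^2}\Big(\ln(ga_{\alpha\beta})+\frac13\Big)+2\pi a_{\alpha\beta}^3\,\Psi\Big(-\frac{q_\alpha q_\beta}{4\pi a_{\alpha\beta}}\Big)\right].
\end{equation}

The force on a body follows, with the same error, by integrating eq.~(\ref{main}) over a closed surface in $\mathcal O$. The diameters enter $\sigma^{(2)}$ only through the isotropic term. Thus, at given concentration profiles, the shear stresses through two loops do not depend on the ion sizes.

Let us compare this with the Gaussian theories. By eq.~(\ref{dens}),
\[
\varrho_0[n]/g=P-\tfrac12\varrho_2\,(G-V_0)(x,x)+O(gL),
\]
where $P=g^{-1}\sum_\alpha e^{-u_\alpha-q_\alpha\varphi}$ is the ideal-gas reference pressure. The correction to the mean-field form is therefore
\[
\tfrac12\varrho_2\,(G-V_0)(x,x)\,\delta_{ij}-\cM_{ij}[G-V+V_0\varrho_2V_0].
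\]
This is the correlation stress tensor of ref.~\cite{BB}, with the bare self-energy, the ion-free stress and the bare self-stress subtracted. The variational tensor of ref.~\cite{BBvar}, for the same reference system and with the same subtractions, is $g^{-1}\sigma^{(0)}[n]+\sigma^{(1)}[n]$, where $n$ solves eq.~(\ref{dens}) without $\mu_2$. Up to $O(g)$, both equal $\sigma^{G}=g^{-1}\sigma^{(0)}+\sigma^{(1)}$ evaluated at $n_0e^{g\nu_1}$.

We can now find their leading error. Up to a kernel with bounded integral, $g^{-3}\cS$ equals $-\frac16q_\alpha^3q_\beta^3V_0^3\,1_{r>g}$. Hence, $\mu_2/\ln g$ is bounded and tends to $q_\alpha^3\varrho_3/96\pi^2$ at every Lebesgue point of $n_0$. By dominated convergence, $\nu_2/\ln g\to q_\alpha^3\varrho_3/96\pi^2-q_\alpha\chi$, where
\begin{equation}\label{chi}
\chi(x)=\frac{1}{96\pi^2}\int G(x,x')\,\varrho_3(x')\varrho_4(x')\,dx' .
\end{equation}
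The corresponding shift of $\varphi$ is $g^2\chi\ln g$. Substituting into eq.~(\ref{main}), we obtain $\sigma-\sigma^G=g\ln g\,\big(\sigma^{\log}+o(1)\big)$, with
\begin{equation}\label{log}
\sigma^{\log}_{ij}=\Big(\varrho_1\chi-\frac{\varrho_3^2}{192\pi^2}-\nabla\psi\cdot\nabla\chi\Big)\delta_{ij}+\partial_i\psi\,\partial_j\chi+\partial_j\psi\,\partial_i\chi .
\end{equation}
As a check, where $u_\alpha$ is constant, the relations $\partial_i\varrho_k=-\varrho_{k+1}\partial_i\psi$, $\Delta\psi=-\varrho_1$ and $(-\Delta+\varrho_2)\chi=\varrho_3\varrho_4/96\pi^2$ give $\partial_j\sigma^{\log}_{ij}=0$. For a symmetric salt, $\varrho_3$ is proportional to the charge density. The term~(\ref{log}) then vanishes in the bulk but is generated by the double layers.

\section{1D case}
In this section, we evaluate eq.~(\ref{log}) for a slit pore. The evaluation is formal, since our error bounds were proved for bounded regions. For profiles that depend on a single coordinate $x$, the normal and tangential components are
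\begin{equation}
\sigma^{\log}_{N}=\varrho_1\chi+\psi'\chi'-\frac{\varrho_3^2}{192\pi^2},\qquad\sigma^{\log}_{T}=\sigma^{\log}_N-2\psi'\chi' .
\end{equation}
Consider monovalent counterions between walls at $x=\pm H/2$ that carry equal fixed charges. Then $n_0=2k^2/\cos^2kx$, where $k$ is fixed by electroneutrality, and the PB pressure is $2k^2/g$. The function $\chi$ solves $-\chi''+n_0\chi=n_0^2/96\pi^2$ with $\chi'(\pm H/2)=0$. Using $n_0''=3n_0^2-4k^2n_0$ and putting $p=kH/2$, we find
\begin{equation}
96\pi^2\chi=2k^2-\frac{n_0}{2}+\frac{2k^2\tan p}{p+\sin p\cos p}\,(1+kx\tan kx).
\end{equation}
Evaluating $\sigma_N^{\log}$ at $x=0$, we get the leading correction to the one-loop pressure,
\begin{equation}
\Delta\Pi=g\ln\frac1g\;\frac{k^4\tan p}{24\pi^2\,(p+\sin p\cos p)} .
\end{equation}
It is repulsive at every separation. In a homogeneous fluid, eq.~(\ref{main}) reproduces the Debye--H\"uckel and Abe terms of the pressure (see Appendix~\ref{a:bulk}).

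\section{Concluding remarks}
In conclusion, we have extended the one-loop theory of mechanical stresses in Coulomb fluids to all loop orders and proved that the expansion describes the exact local stress of charged hard spheres. The equilibrium condition holds at each order separately. We have calculated the two-loop tensor explicitly, which reduces the error from $O(g\ln g)$ for the Gaussian theories to $O(g^2\ln^2g)$.

The results have three restrictions. The region is bounded, and the constants are not claimed to be uniform in its size. Dielectric interfaces stay at a fixed distance from the ions, so the additional logarithms produced by images at contact~\cite{DH} are absent. Finally, the packing fraction is of order $g^2$, so the dense reference fluids allowed formally in ref.~\cite{BB} are not covered. Removing these restrictions is left open.

\appendix
\section{}\label{a:zero}
Here we prove the analyticity property. Split $V=V_Y+V_m$, where $V_Y=e^{-mr}/4\pi r$. The parameter $m$ will be large and fixed, and $mg\le1$.

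{\sl Long-range part.} Let $S$ denote averaging over spheres of a radius $d$ smaller than the distance from $\Lambda$ to the bodies. The mean value property gives $S\Vr S=\Vr$, so that $V_m=SVS+(V_0-V_Y-SV_0S)$ on $\Lambda$. The Fourier transform of the bracket is
\[
\frac1{p^2}\Big(\frac{m^2}{p^2+m^2}-\frac{\sin^2pd}{p^2d^2}\Big).
\]
It is nonnegative for $m^2d^2\ge3$, because $\sin^2\xi/\xi^2\le(1+\xi^2/3)^{-1}$. Thus, $V_m$ is a positive semidefinite Lipschitz kernel. It is the covariance of a centred Gaussian field $\eta$ with continuous paths on $\Lambda$. By Fernique's theorem~\cite{Bog}, $\langle\exp(\varepsilon\|\eta\|_\infty^2)\rangle<\infty$ for some $\varepsilon>0$, where the brackets denote the Gaussian average.

{\sl Short-range part.} Let $U$ be the hard core plus $gq_\alpha q_\beta V_Y$. Spreading the charges over disjoint spheres of radius $s=g\min a_{\alpha\beta}/2$ multiplies all mutual Yukawa energies by $(\sinh ms/ms)^2\ge1$. The total energy is nonnegative, and each self-energy is at most $gq_\alpha^2/8\pi s$. Hence, $U$ is stable with a constant independent of $g$ and $m$. Also, $1-e^{-|U|}\le CgV_Y$ and $\|V_Y\|\le Cm^{-1/2}$.

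The partition function of the short-range gas at activity $w/g$ is $e^{P[w]/g}$, where
\[
P[w]=\sum_{k\ge1}\frac1{k!}\int\phi_k\,w^{\otimes k}.
\]
Here $\phi_1=1$, and $g^{k-1}\phi_k$ is the sum over connected graphs. Using eq.~(\ref{PY}) and integrating over the leaves of each tree, we get
\begin{equation}\label{phib}
\sup_{X_1}\int|\phi_k|\prod_{j=2}^k|w_j(X_j)|\,dX_j\le k!\prod_{j=2}^k\big(Cm^{-1/2}\|w_j\|\big).
\end{equation}
On any fixed ball of $L^2$, the series therefore converges for large $m$, and $P'[w](X)\equiv\delta P/\delta w(X)=1+O(m^{-1/2})$ uniformly.

{\sl Saddle point.} Let $Q=g\sum_jq_j\delta_{x_j}$, and let $(\cdot,\cdot)$ be the bilinear pairing. For any complex $\tau\in L^2(\Lambda)$,
\[
e^{-(Q,V_mQ)/2g}=e^{(\tau,V_m\tau)/2g-(Q,V_m\tau)/g}\,\big\langle e^{i(Q-\tau,\eta)/\sqrt g}\big\rangle .
\]
Summing over the configurations, with $w=\zeta\exp\big(\frac g2q_\alpha^2V_m(x,x)-q_\alpha V_m\tau\big)$, we obtain
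\begin{gather}
\Xi[\zeta]=\exp\Big(\frac{(\tau,V_m\tau)/2+P[w]}{g}\Big)\,\big\langle e^{\mathcal R_w}\big\rangle,\label{sg}\\
\mathcal R_w=\frac{P[we^{i\sqrt g\,q_\alpha\eta}]-P[w]}{g}-\frac{i(\tau,\eta)}{\sqrt g}.\nonumber
\end{gather}
We choose $\tau$ to solve $\tau=\sum_\alpha q_\alpha wP'[w]$.

On the unit ball around $\tau_0=\varrho_1[n_0]$, this equation differs from the PB equation $\tau=\sum_\alpha q_\alpha ze^{-q_\alpha V\tau}$ by an analytic map of norm $O(m^{-1/2}+gm+\|\zeta-z\|)$. The linearization of the PB equation at $\tau_0$ is $1+\varrho_2V$, with bounded inverse $1-\varrho_2G$. Fix $m$ large, and take $g$ and $\delta_0$ small. The contraction principle then gives a solution $\tau$ near $\tau_0$, analytic in $\zeta$ and real at $\zeta=z$. Let $w_0\ge0$ be the value of $w$ at $\zeta=z$. Then $\|w-w_0\|\le C\delta_0$.

{\sl Fluctuations.} With $\eta_k=\sum_{j\le k}q_j\eta(x_j)$, the saddle-point equation gives
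\[
\mathcal R_w=\sum_k\frac1{k!\,g}\int\phi_k\,w^{\otimes k}\big(e^{i\sqrt g\,\eta_k}-1-i\sqrt g\,\eta_k\big).
\]
Let $\mathcal Q=\frac12\sum_k\frac1{k!}\int\phi_kw_0^{\otimes k}\eta_k^2$. Since $|\eta_k|\le Ck\|\eta\|_\infty$, eq.~(\ref{phib}) yields
\[
|\mathcal R_w-\mathcal R_{w_0}|\le C\delta_0\|\eta\|_\infty^2,\qquad|\mathcal R_{w_0}+\mathcal Q|\le C\sqrt g\,\|\eta\|_\infty^3,\qquad|\mathcal Q|\le C\|\eta\|^2_\infty .
\]
Up to a phase, $e^{\mathcal R_{w_0}}$ is the characteristic function of $\sqrt g\sum_jq_j\eta(x_j)$ in the short-range gas, and $2\mathcal Q$ is the variance of this variable. Hence, ${\rm Re}\,\mathcal R_{w_0}\le0$ and $\mathcal Q\ge0$. It follows that
\[
\big|\langle e^{\mathcal R_w}\rangle-\langle e^{-\mathcal Q}\rangle\big|\le C\sqrt g+\big\langle e^{C\delta_0\|\eta\|_\infty^2}-1\big\rangle .
\]
By Jensen's inequality, $1\ge\langle e^{-\mathcal Q}\rangle\ge c_0>0$, with $c_0$ independent of $g$. For small $g$ and $\delta_0$, the right-hand side above is less than $c_0/2$. Thus, $\langle e^{\mathcal R_w}\rangle$ is bounded and has real part at least $c_0/2$. Its principal logarithm is analytic and bounded, and eq.~(\ref{sg}) proves the claim.

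\section{}\label{a:corr}
Here we prove eqs.~(\ref{pair}) and (\ref{dens}). Let $r_1$ and $r_2$ be the distances from an integration point to $x$ and $x'$. For nonnegative decreasing $k$ and $k'$, cut off at ${\rm diam}\,\Lambda$, Newton's theorem, the rearrangement inequality and scaling give, respectively,
\begin{equation}\label{convb}
\int\frac{k(r_1)}{r_2}\le\frac1r\int k,\qquad\int k(r_1)k'(r_2)\le\int kk',\qquad\int\frac1{r_1^2r_2^2}\le\frac Cr .
\end{equation}
All convolution estimates below follow from eqs.~(\ref{fb}) and (\ref{convb}). In particular, $\|f_Xf_{X'}\|^2\le Cg^4/(r+g)$, and $R$ preserves bounds of the form $C$ and $C/r$.

Let $\cW(b)=W[\tilde z(1+b)]$, and let $T_k$ be its $k$th derivative at $b=0$. Then $T_1(b)=\int nb$ and $T_2(b,b')=g^{-1}\iint nb\,h\,nb'$. By eq.~(\ref{ins}), $g\ln y_1=\cW(f_X)-\cW(0)=O(g)$, so $n$ is bounded. Furthermore, $1+h=(1+f)e^\gamma$, where
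\begin{equation}\label{gam}
g\gamma(X,X')=\big[\cW\big(f_{X'}+(1+f_{X'})f_X\big)-\cW(f_{X'})\big]-\big[\cW(f_X)-\cW(0)\big].
\end{equation}
Taylor's formula gives $g\gamma=T_1(f_Xf_{X'})+O(g^2)$. Hence, $\gamma=O(g)$ and $|h|\le Cg/(r+g)$.

Put $A=g^{-1}fnh=O(g)$, so that $T_2(f_X,\cdot)=nA_X$. Put also $\tau_X=T_3(f_X,f_X,\cdot)\in L^2$, so that $\|\tau_X\|\le Cg^2$. By eq.~(\ref{ins}), the first derivative of $\cW$ at $f_X$ is exactly $ne^{\gamma_X}$. Expanding it, we get
\begin{equation}\label{one}
n(e^{\gamma_X}-1)=nA_X+\tfrac12\tau_X+O_{L^2}(g^3).
\end{equation}
Now expand both brackets of eq.~(\ref{gam}) in $f_X$. The difference of the linear terms is exactly $gA$. The difference of the quadratic terms is $\frac12T_3(f_X,f_X,f_{X'})+T_2(f_X,f_Xf_{X'})$, up to an error $O(g^4+g^2\|f_Xf_{X'}\|+\|f_Xf_{X'}\|^2)$. The difference of the higher terms is within the same error. Thus,
\begin{equation}\label{two}
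\gamma=A+D+O\Big(\frac{g^3}{r+g}\Big),\qquad D(X,X')=\frac1g\int f_{X'}\big(\tfrac12\tau_X+nf_XA_X\big)=O(g^2).
\end{equation}

{\sl First order.} We have $h=-gv+\gamma+O\big(g^2/r(r+g)\big)$, whence $A=vn(gv-\gamma)+O(g^2L)$. Since $\gamma=A+O(g^2)$, applying $R$ gives
\begin{equation}\label{first}
\gamma=-g\bG+O(g^2L),\qquad A=-g\bG+O(g^2L).
\end{equation}

{\sl The kernel $D$.} Comparing eqs.~(\ref{one}) and (\ref{two}), we find
\begin{equation}\label{tau}
\tfrac12\tau_X=n\big(D_X+\tfrac12\gamma_X^2\big)+O_{L^2}(g^3).
\end{equation}
Therefore, $D_X=g^{-1}fn\,(D_X+\frac12\gamma_X^2+f_XA_X)+O(g^3)$. We insert eq.~(\ref{first}), replace $f$ by $-gv$, and use $\bG^{\circ2}+2v\bG=\Sigma-v^{\circ2}$ (pointwise products). This gives $(1+vn)D_X=-\frac12g^2vn(\Sigma-v^{\circ2})_X+O(g^3L)$, that is,
\begin{equation}\label{D}
D=-\tfrac12g^2(\Sigma-v^{\circ2})n\cG+O(g^3L).
\end{equation}

{\sl Second order.} Let $\gamma_2=\gamma+g\bG=O(g^2L)$. Then
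\[
h=(1+F)e^{\gamma_2}-1=F+\gamma_2+O(g^3L/r).
\]
We substitute this, with $F=-g\cG+\frac12g^2\Sigma+\cS$, into $A=g^{-1}fnh$ and expand $f$. The term $\cS$ and the third-order remainder of $f$ are bounded by radial functions with integral $O(g^3L)$. Hence, by eq.~(\ref{convb}),
\[
A=-g\bG-vn\gamma_2-\tfrac12g^2\big(vn\Sigma+v^{\circ2}n\cG\big)+O(g^3L/r).
\]
Together with eqs.~(\ref{two}) and (\ref{D}), this yields
\[
(1+vn)\gamma_2=-\tfrac12g^2(vn\Sigma+\Sigma n\cG)+O(g^3L/r).
\]
Since $\Gamma=-R(vn\Sigma+\Sigma n\cG)$, we obtain $\gamma_2=\frac12g^2\Gamma+O(g^3L/r)$, which proves eq.~(\ref{pair}).

{\sl Density.} Taylor's formula and eqs.~(\ref{two}) and (\ref{tau}) give
\[
g\ln y_1(X)=\int f_X\big(n+\tfrac12nA_X+\tfrac16\tau_X\big)+O(g^4)=\int nf_X\big(1+\tfrac12\gamma_X+\tfrac16\gamma_X^2-\tfrac16D_X\big)+O(g^4).
\]
In the next three lines, all products are pointwise and the integrals run over $X'$ at fixed $X$. Each line holds up to $O(g^4L)$:
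\begin{align*}
\int nf&=\int n\Big[-gv+\frac{g^2}2v^2+\cS+g^3\Big(\frac12v^2\bG+\frac12v\bG^2+\frac16\bG^3\Big)\Big],\\
\frac12\int nf\gamma&=\int n\Big[\frac{g^2}2v\bG-\frac{g^3}4\big(v^2\bG+v\Gamma\big)\Big],\\
\frac16\int nf(\gamma^2-D)&=\int n\Big[-\frac{g^3}6v\bG^2+\frac{g^3}{12}(\Sigma-v^2)\bG\Big]=\frac{g^3}{12}\int n\,\bG^3 .
\end{align*}
The first line follows by expanding $1+F=(1+f)e^{-g\bG}$. The third uses eq.~(\ref{D}) and $\cG nv=-\bG$.

Returning to operator notation, the explicit terms of order $g^2$ sum to $-\frac12g^2\bG(X,X)$. Those of order $g^3$ sum to
\[
\tfrac14g^3(\bG n\Sigma-vn\Gamma)(X,X)=\tfrac14g^3(\cG n\Sigma n\cG)(X,X).
\]
Since $n=\tilde zy_1$, this proves eq.~(\ref{dens}).

\section{}\label{a:bulk}
As an independent check of the constants, we insert the bulk Green's function $G=e^{-\kappa r}/4\pi r$, with $\kappa^2=\varrho_2$, and constant concentrations. The angular average used in eq.~(\ref{loc}) gives $\sigma^{(1)}_{ij}=\delta_{ij}\kappa^3/24\pi$, which is the Debye--H\"uckel term. In Fourier space, the same average gives
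\[
\cM_{ij}[G\varrho_3G^2_\varepsilon\varrho_3G]=-\frac{\varrho_3^2}{6}\,\delta_{ij}\int_{r>\varepsilon}\Big(G-\frac{\kappa e^{-\kappa r}}{8\pi}\Big)G^2\,d^3r .
\]
Hence, $\Theta_{ij}=\delta_{ij}\varrho_3^2\big(\ln3\kappa+\gamma_E+\frac16\big)/96\pi^2$, where $\gamma_E$ is Euler's constant. By eq.~(\ref{sigma2}), the two-loop pressure is
\begin{equation}\label{P2}
P_2=-g\sum_{\alpha\beta}n_\alpha n_\beta\left[\frac{q_\alpha^3q_\beta^3}{192\pi^2}\Big(\ln(3\kappa ga_{\alpha\beta})+\gamma_E+\frac12\Big)+2\pi a_{\alpha\beta}^3\,\Psi\Big(-\frac{q_\alpha q_\beta}{4\pi a_{\alpha\beta}}\Big)\right].
\end{equation}
On the other hand, Abe's contribution to the free energy density~\cite{MMA} is $f_2=-\frac1{2g^2}\sum_{\alpha\beta}n_\alpha n_\beta\int\cS\,d^3r$. Termwise integration shows that, up to $O(g^2L)$, it equals the right-hand side of eq.~(\ref{P2}) without the constant $\frac12$. The thermodynamic relation $P_2=\sum_\alpha n_\alpha\,\partial f_2/\partial n_\alpha-f_2$ supplies exactly this constant, through the dependence of $\ln\kappa$ on the concentrations. Thus, the local stress agrees with the thermodynamic pressure.

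\begin{thebibliography}{99}
\bibitem{BK} Yu.~A. Budkov and A.~L. Kolesnikov, {\sl Modified Poisson-Boltzmann equations and macroscopic forces in inhomogeneous ionic fluids}, arXiv:2203.15382.
\bibitem{BB} P.~E. Brandyshev and Yu.~A. Budkov, {\sl Statistical field theory of mechanical stresses in Coulomb fluids. Noether's theorem vs General covariant approach}, arXiv:2306.07686.
\bibitem{BBvar} Yu.~A. Budkov and P.~E. Brandyshev, {\sl Variational field theory of macroscopic forces in Coulomb fluids}, arXiv:2307.16156.
\bibitem{review} {\sl Thermomechanical approach to calculating mechanical stresses in inhomogeneous fluids and its applications to ionic fluids}, arXiv:2408.10597.
\bibitem{zw} {\sl Thermomechanical density functional theory of nanoconfined electrolytes with finite-size zwitterions}, arXiv:2612.13234.
\bibitem{MMA} J.~E. Mayer, J. Chem. Phys. {\bf 18}, 1426 (1950); E. Meeron, J. Chem. Phys. {\bf 28}, 630 (1958); R. Abe, Prog. Theor. Phys. {\bf 22}, 213 (1959).
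\bibitem{NO} R.~R. Netz and H. Orland, Eur. Phys. J. E {\bf 1}, 203 (2000).
\bibitem{AC} J.-N. Aqua and F. Cornu, arXiv:cond-mat/0105553.
\bibitem{DH} D.~S. Dean and R.~R. Horgan, arXiv:cond-mat/0403150.
\bibitem{BF} D.~C. Brydges and P. Federbush, Commun. Math. Phys. {\bf 73}, 197 (1980).
\bibitem{Ken} T. Kennedy, J. Stat. Phys. {\bf 37}, 529 (1984).
\bibitem{DGR} M.~G. Delgadino, R. Gvalani, and M. Rosenzweig, arXiv:2609.02743; Z. Wang and X. Zhao, arXiv:2609.00867.
\bibitem{LSB} J.~L. Lebowitz, G. Stell, and S. Baer, J. Math. Phys. {\bf 6}, 1282 (1965).
\bibitem{Bar} A. Barvinok, {\sl Combinatorics and Complexity of Partition Functions} (Springer, 2016).
\bibitem{Wid} B. Widom, J. Chem. Phys. {\bf 39}, 2808 (1963).
\bibitem{IK} J.~H. Irving and J.~G. Kirkwood, J. Chem. Phys. {\bf 18}, 817 (1950).
\bibitem{Jan} B. Jancovici, J. Stat. Phys. {\bf 99}, 1281 (2000).
\bibitem{HM} J.-P. Hansen and I.~R. McDonald, {\sl Theory of Simple Liquids}, 4th ed. (Academic Press, 2013).
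\bibitem{PY} A. Procacci and S.~A. Yuhjtman, Lett. Math. Phys. {\bf 107}, 31 (2017); D. Ueltschi, arXiv:1705.05353.
\bibitem{Ons} L. Onsager, J. Phys. Chem. {\bf 43}, 189 (1939).
\bibitem{Bog} V.~I. Bogachev, {\sl Gaussian Measures} (American Mathematical Society, 1998).
\end{thebibliography}

\end{document}
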